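\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tm}{tm}
\DeclareMathOperator{\supp}{supp}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{On the Nov\'ak and distributivity numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balcar, Pelant and Simon proved that if $\mathfrak h<\mathfrak c$, then
the least number $\mathfrak n$ of nowhere dense sets that cover
$\omega^*$ is either $\mathfrak h$ or $\mathfrak h^+$. We show that
$\mathfrak n=\mathfrak h<\mathfrak c$ is consistent. In fact, when
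$\mathfrak h<\mathfrak c$, the classical restrictions on
$\mathfrak p,\mathfrak h,\mathfrak n,\mathfrak c$ are the only ones.
We also obtain models of
$\mathfrak p<\mathfrak h=\mathfrak n<\mathfrak s<\mathfrak b<\mathfrak c$.
The main tool is a finite support iteration that diagonalizes
generically chosen filters and has a large group of symmetries.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the cardinals to be studied; \cite{Blass} is a general
reference. We write $A\subset^*B$ when $A\setminus B$ is finite. A
family of subsets of $\omega$ has the \textit{sfip} if all its finite
subfamilies have infinite intersection. A \textit{pseudo-intersection}
of the family is an infinite set that is $\subset^*$ each member, and
$\mathfrak p$ is the least size of a family that has the sfip but no
pseudo-intersection. For $c\subset\omega$ put $c^0=c$ and
$c^1=\omega\setminus c$. An infinite set $Y$ is \textit{unsplit} by $c$
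if $Y\subset^*c^\epsilon$ for some $\epsilon<2$. As usual,
$\mathfrak s$ and $\mathfrak b$ are the splitting and bounding numbers.

A family $\mathcal D\subset[\omega]^\omega$ is \textit{dense open} if it
is downward closed in $([\omega]^\omega,\subset^*)$ and every infinite
set has a subset in $\mathcal D$. The distributivity number
$\mathfrak h$ is the least number of dense open families with empty
intersection. The \textit{Nov\'ak number} $\mathfrak n$, also called the
Baire number of $\omega^*=\beta\omega\setminus\omega$, is the least
number of nowhere dense sets that cover $\omega^*$. Equivalently, it is
the least number of dense open families such that no free ultrafilter
meets all of them.

Balcar, Pelant and Simon \cite{BPS80} introduced $\mathfrak h$ in order
to compute $\mathfrak n$. When $\mathfrak h<\mathfrak c$ they determined
it to within one cardinal:
$\mathfrak h\le\mathfrak n\le\mathfrak h^+$. The larger value is taken
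whenever $\mathfrak p=\mathfrak h$. For the smaller value one needs a
tree of maximal almost disjoint families that has height $\mathfrak h$
and no cofinal branch. Dordal \cite{Dordal} produced such trees in a
model of $\mathfrak h=\mathfrak c=\aleph_2$. We know of no earlier model
of $\mathfrak n=\mathfrak h<\mathfrak c$.

The recent methods for separating $\mathfrak h$ from its neighbours give
the larger value. Dow and Shelah \cite{DS22} obtain
$\aleph_1<\mathfrak h<\min\{\mathfrak b,\mathfrak s\}$ by matrix
iterations, and their lower bound on $\mathfrak h$ comes from
$\mathfrak p=\mathfrak h$. Goldstern, Kellner, Mej\'\i a and Shelah
\cites{GKMS1,GKMS2} obtain $\mathfrak p<\mathfrak h$ with large continuum
by lowering $\mathfrak p$ with a small poset. By Lemma \ref{lower} this
step cannot bring $\mathfrak n$ down to $\mathfrak h$.

We show that the smaller value occurs in every case that the classical
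inequalities allow. Over a model of GCH, for any regular $\mu,\kappa$ and
any $\theta$ with $\aleph_1\le\mu<\kappa\le\cf(\theta)$, we force
\[
\mathfrak p=\mu,\qquad \mathfrak h=\mathfrak n=\kappa,\qquad
\mathfrak c=\theta
\]
(Theorem \ref{main2}). This determines all possible quadruples
$(\mathfrak p,\mathfrak h,\mathfrak n,\mathfrak c)$ with
$\mathfrak h<\mathfrak c$ (Theorem \ref{classification}). If $\kappa$ is
the successor of a regular cardinal, we can also give $\mathfrak s$ and
$\mathfrak b$ any regular values with
$\kappa\le\mathfrak s\le\mathfrak b\le\theta$ and
$\mathfrak s\le\cf(\theta)$ (Theorem \ref{main1}). For instance,
$\omega^*$ can be covered by $\aleph_2$ nowhere dense sets while
$\mathfrak h=\aleph_2$ and $\mathfrak s$ and $\mathfrak b$ are as large
as we like. The constellation
$\aleph_1<\mathfrak h<\mathfrak s<\mathfrak b$ with $\mathfrak c$
regular, asked for at the end of \cite{DS22}, is a special case, but the
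point here is the value of $\mathfrak n$. Our method does not reach the
case $\mathfrak b<\mathfrak s$.

The construction first chooses a large supply of filters generically,
using small conditions, and then diagonalizes them with finite supports.
Mixing two kinds of support in order to avoid long branches goes back to
Dordal \cite{Dordal}. Forcing with the product of all variants of an
iterand, in order to obtain automorphisms, is an idea from
\cite{GKMS2}. In our setting the automorphisms can complement a Cohen
real while moving all relevant generic choices to unused coordinates.
This takes the place of a preservation theorem for towers.

\section{Two bounds on $\mathfrak n$}

Here are the classical restrictions; see \cite{BPS80} and \cite{Blass}.

\begin{proposition}\label{classical}
The cardinals $\mathfrak p$ and $\mathfrak h$ are regular, and
\begin{enumerate}
\item $\aleph_1\le\mathfrak p\le\mathfrak h\le
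\min\{\mathfrak b,\mathfrak s,\cf(\mathfrak c)\}$,
\item $\mathfrak p<\mathfrak n$ and $\mathfrak h\le\mathfrak n$,
\item if $\mathfrak h<\mathfrak c$, then $\mathfrak n\le\mathfrak h^+$.
\end{enumerate}
\end{proposition}

We also use that the intersection of fewer than $\mathfrak h$ dense open
families is dense open. Consequently fewer than $\mathfrak h$ maximal
almost disjoint (mad) families have a common refinement. Each of our two
constructions will verify one of the conditions in the next lemma.

\begin{lemma}\label{bounds}
Let $\kappa$ be a regular uncountable cardinal. Each of the following
implies that $\mathfrak n\le\kappa$.
\begin{enumerate}
\item $\kappa\le\mathfrak h$, and there is a map
$c:[\omega]^\omega\to\mathcal P(\omega)$ for which there is no
$\subset^*$-decreasing sequence $\langle Y_\alpha:\alpha<\kappa\rangle$
of infinite sets with each $Y_{\alpha+1}$ unsplit by $c(Y_\alpha)$.
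\item $\kappa\le\mathfrak s$, and there are sets $c_\gamma\subset\omega$,
$\gamma<\kappa$, such that every free ultrafilter includes a family of
fewer than $\kappa$ sets of the form $c_\gamma^\epsilon$ that has no
pseudo-intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we define mad families $\mathcal A_\alpha$, $\alpha<\kappa$,
allowing finite ones. Let $\mathcal A_0=\{\omega\}$. Obtain
$\mathcal A_{\alpha+1}$ by replacing each $Y\in\mathcal A_\alpha$ with
the infinite sets among $Y\cap c(Y)$ and $Y\setminus c(Y)$. At limits
take a common refinement. The downward closure of each
$\mathcal A_\alpha$ is dense open. A free ultrafilter meeting all these
closures contains some $Y_\alpha\in\mathcal A_\alpha$ for each $\alpha$,
and these sets form a sequence of the excluded kind.

For (2) let $\mathcal D_\alpha$ consist of the infinite sets that are
unsplit by every $c_\gamma$ with $\gamma<\alpha$. This family is dense
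open for $\alpha<\kappa$. If a free ultrafilter $\mathcal U$ contains
some $Y\in\mathcal D_\alpha$, then $Y$ is a pseudo-intersection of
$\{c_\gamma^\epsilon\in\mathcal U:\gamma<\alpha,\ \epsilon<2\}$. Hence
$\mathcal U$ misses some $\mathcal D_\alpha$.
\end{proof}

The next lemma uses the method of \cite{GKMS1} for lowering
$\mathfrak p$. We include the proof since we need its effect on
$\mathfrak n$. A poset is \textit{$\mu$-closed} if decreasing sequences
of length less than $\mu$ have lower bounds.

\begin{lemma}\label{lower}
Let $V$ satisfy GCH and let $\mu$ be regular and uncountable. Let $W$ be
an extension of $V$ by a $\mu$-closed poset followed by a ccc poset, and
suppose that $\mu\le\mathfrak p$ and $\mu<\mathfrak h$ in $W$. Then
forcing over $W$ with the tree $T=(2^{<\mu})^V$ preserves cofinalities
and makes $\mathfrak p=\mu$. It changes neither the values of
$\mathfrak h,\mathfrak s,\mathfrak b,\mathfrak c$ nor the truth value of
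$\mathfrak n=\mathfrak h$.
\end{lemma}

\begin{proof}
By Easton's lemma (see \cite{Jech}), $T$ adds no sequences of ordinals
of length less than $\mu$ to $W$. Also $|T|=\mu$. So cofinalities and
reals are preserved, and $\mathfrak p\ge\mu$ remains true. In $W$ choose
infinite sets $a_t$, $t\in T$, which are $\subset^*$-decreasing along
branches and satisfy $a_{t^\frown0}\cap a_{t^\frown1}=\emptyset$. A
pseudo-intersection $Y$ of the sets along the generic branch would lie
in $W$ and would define that branch as $\{t:Y\subset^*a_t\}$. Hence
$\mathfrak p=\mu$ in the extension.

Old witnesses for $\mathfrak h,\mathfrak s,\mathfrak b$ remain
witnesses. A new set of $\rho$ reals is covered by an old set of size at
most $\rho\cdot\mu$, so $\mathfrak s$ and $\mathfrak b$ are unchanged.
If $\dot{\mathcal D}$ names a dense open family, then
\[
\bigcap_{t\in T}\{Y:\text{some extension of $t$ forces }
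Y\in\dot{\mathcal D}\}
\]
is dense open in $W$, because $\mu<\mathfrak h$, and it is forced to be
included in $\dot{\mathcal D}$. So neither $\mathfrak h$ nor
$\mathfrak n$ decreases.

Finally let $\langle\mathcal D_\alpha:\alpha<\mathfrak h\rangle$ witness
$\mathfrak n=\mathfrak h$ in $W$. Choose mad families
$\mathcal A_\alpha\subset\mathcal D_\alpha$, each refining the earlier
ones. If a new ultrafilter met every $\mathcal A_\alpha$, then a single
$t\in T$ would decide its member of $\mathcal A_\alpha$ for cofinally
many $\alpha$. These members would form a chain in $W$ that meets every
$\mathcal D_\alpha$, which is impossible.
\end{proof}

\section{An iteration with many automorphisms}\label{iteration}

Assume GCH. Fix regular cardinals $\aleph_1\le\nu<\sigma\le\lambda$ and a
cardinal $\theta\ge\lambda$ with $\cf(\theta)\ge\sigma$. Thus
$\nu^{<\nu}=\nu$ and $\theta^{<\sigma}=\theta$. Fix also a sequence
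$\vec s=\langle s_\eta:\eta<\lambda\rangle$ with $s_\eta\subset\eta$.
For Theorem \ref{main1} every $s_\eta$ will be empty, and the reader may
assume this at first.

Let $K$ be the group $[\nu]^{<\nu}$ under symmetric difference
$\triangle$. Let $\mathcal G$ be the group of functions
$\pi:\lambda\to K$ that are nonzero at fewer than $\nu$ points. It is
abelian. For $S\subset\lambda$, let $\mathcal G_S$ be the subgroup of
those $\pi$ that vanish on $S$.

We first define an index set. Each of its elements, called
\textit{coordinates}, will have a \textit{time} $\eta<\lambda$ and one of
three types: Cohen, Hechler or Mathias. The group $\mathcal G$ will act
on the coordinates, preserving time and type. An \textit{assignment} on a
set $X$ of coordinates is a sequence $u=\langle u_x:x\in X\rangle$, where
$u_x\in\omega^\omega$ for Hechler $x$ and $u_x\in2^\omega$ otherwise. We
identify $2^\omega$ with $\mathcal P(\omega)$. The assignment $\pi u$ on
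$\pi X$ is given by
\[
(\pi u)_{\pi x}=
\begin{cases}
u_x\mathbin\triangle(\pi(\eta)\cap\omega)
 &\text{if $x$ is a Cohen coordinate of time $\eta$},\\
u_x&\text{otherwise}.
\end{cases}
\]

\begin{definition}\label{coordinates}
Let $\eta\le\lambda$, and suppose that the coordinates of time less than
$\eta$ and the action on them have been defined.

An \textit{$\eta$-term} is a Borel function $t$ into $\mathcal P(\omega)$
whose domain is the space of assignments on a countable set $X_t$ of
such coordinates. Put $\pi t=t\circ\pi^{-1}$, so that
$X_{\pi t}=\pi X_t$. An \textit{$\eta$-base} is a nonempty
$\mathcal G_{s_\eta}$-invariant set of at most $\nu$ many $\eta$-terms
(here $\eta<\lambda$). The coordinates of time $\eta<\lambda$ are:
\begin{enumerate}
\item $\theta$ many Cohen coordinates,
\item one Hechler coordinate,
\item a Mathias coordinate $(\eta,\vec{\mathcal N},k)$ for each $k\in K$
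and each sequence
$\vec{\mathcal N}=\langle\mathcal N_j:j<\ell\rangle$ of $\eta$-bases with
$\ell<\sigma$.
\end{enumerate}
In (3) we call $\vec{\mathcal N}$ the \textit{program} and $k$ the
\textit{label} of the coordinate. Cohen and Hechler coordinates are fixed
by $\mathcal G$. Since $\mathcal G$ is abelian it permutes the
$\eta$-bases, and we put
\[
\pi(\eta,\langle\mathcal N_j:j<\ell\rangle,k)=
(\eta,\langle\pi\mathcal N_j:j<\ell\rangle,k\mathbin\triangle\pi(\eta)).
\]
A \textit{term} is a $\lambda$-term.
\end{definition}

By induction there are $\theta$ many coordinates and $\theta$ many
terms. In forcing extensions, terms are reinterpreted through their
Borel codes.

Let $R$ be the poset of functions $r$ of size less than $\nu$, ordered by
reverse inclusion, such that each element of $\dom(r)$ is a pair $(x,j)$,
where $x$ is a Mathias coordinate with program
$\langle\mathcal N_i:i<\ell\rangle$, $j<\ell$, and
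$r(x,j)\in\mathcal N_j$. Then $R$ is $\nu$-closed, and it is $\nu^+$-cc
by the $\Delta$-system lemma. A generic filter $H\subset R$ gives each
Mathias coordinate $x$ a sequence of terms
$h_x\in\prod_{j<\ell}\mathcal N_j$.

Given any sequence $\langle A_j:j<\ell\rangle$ of subsets of $\omega$, we
say, by recursion on $j$, that $A_j$ is \textit{accepted} if $A_j$
together with the previously accepted sets has the sfip. The family of
all accepted sets then has the sfip.

\begin{definition}\label{poset}
In $V[H]$ we define a finite support iteration
$\langle P_\eta:\eta\le\lambda\rangle$. The iterand at $\eta$ is the
finite support product of posets $Q_x$, one for each coordinate $x$ of
time $\eta$, and $Q_x$ adds a real $u_x$. Thus each $\eta$-term has a
\textit{value} in the extension $V_\eta$ of $V[H]$ by $P_\eta$, obtained
by applying it to the generic reals.

A condition in $Q_x$ is a pair $(a,e)$. The \textit{stem} $a$ belongs to
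$\omega^{<\omega}$ for Hechler $x$ and to $2^{<\omega}$ otherwise, and
$e$ is a finite set of \textit{promises}. We let $(a',e')\le(a,e)$ if
$a\subset a'$, $e\subset e'$, and $a'$ obeys every promise in $e$ at every
$n\in\dom(a')\setminus\dom(a)$. The promises are as follows.
\begin{enumerate}
\item For Cohen $x$ there are none.
\item For Hechler $x$ a promise is an $\eta$-term $t$. It requires that
$a'(n)$ be at least the $n$-th element of the value of $t$, if that
element exists.
\item For Mathias $x$, let $A_j$ be the value of $h_x(j)$. A promise is an
ordinal $j\in\dom(h_x)$. It requires that $a'(n)=0$ if $A_j$ is accepted
and $n\notin A_j$.
\end{enumerate}
The real $u_x$ is the union of the stems in the generic filter.
\end{definition}

In case (2), $Q_x$ is equivalent to the Hechler poset of $V_\eta$. In
case (3), $Q_x$ has size less than $\sigma$, and $u_x$ is a
pseudo-intersection of the accepted sets. Each $Q_x$ is
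$\sigma$-centered in the usual sense, namely a countable union of
centered sets, so $P_\lambda$ is ccc. For each $\eta$ we fix one Cohen
coordinate of time $\eta$ and write $c_\eta$ for its real, and also for
the term that projects to it. In forced statements a term stands for its
value.

The underlying set of each $Q_x$ is in $V$. Passing to a dense set, we
take the conditions of $P_\eta$ to be the finite functions $q$ on
coordinates of time less than $\eta$, with $q(x)$ in the underlying set
of $Q_x$. Let $\mathbb P$ be the dense subset of $R*\dot P_\lambda$
consisting of the pairs $p=(r,q)$ with $r\in R$ and $q$ such a function.
We write $p\res\eta$ and $p\res[\eta,\lambda)$ for the restrictions of
both parts of $p$ to the coordinates with the indicated times.

Call $(r,q)$ and $(r',q')$ \textit{matched} if $r\cup r'$ is a function
and $q,q'$ have the same stem at each common coordinate. Matched
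conditions are compatible: take $r\cup r'$, keep the stems, and unite the
sets of promises.

\begin{lemma}\label{basic}
The poset $\mathbb P$ is $\nu^+$-cc and preserves cofinalities. For each
$\eta\le\lambda$ the following hold.
\begin{enumerate}
\item In $V[H]$, each $P_\eta$-name for a subset of $\omega$ is forced to
equal the value of some $\eta$-term.
\item The map $p\mapsto p\res\eta$ preserves the order. If
$\bar p=\bar p\res\eta\le p\res\eta$, then
$\bar p\cup p\res[\eta,\lambda)$ extends both $\bar p$ and $p$.
\item If $p$ forces a Borel statement about the values of finitely many
$\eta$-terms, then so does $p\res\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the properties of $R$ and $P_\lambda$.

A pair $(a,e)$ is in the generic filter on $Q_x$ exactly when $u_x$
extends $a$ and obeys the promises in $e$ at all $n\notin\dom(a)$. This
is an infinitary Boolean combination of statements $u_{x'}(n)=m$; for
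acceptance of $A_j$, use induction on $j$. So the Boolean values of these
statements completely generate the completion of $P_\eta$. By the ccc
they generate it under countable operations. Each name for a subset of
$\omega$ is therefore given by a Borel function of countably many generic
reals. This function has a code in $V$ since $R$ adds no countable
sequences. This proves (1).

Next we check by induction that the order of $P_\eta$ depends only on
$H\res\eta$. Suppose this holds for $\eta$. Then $P_\eta$ has the same
maximal antichains in $V[H\res(\eta+1)]$ as in $V[H]$, since they are
countable. The posets $Q_x$ of time $\eta$ are defined absolutely from
$h_x$ and the earlier generic reals. So both models compute the same
order on $P_{\eta+1}$. Limit steps are immediate. Now (2) follows because
$R$ is a product and $P_\lambda$ is an iteration. By (2) the conditions
$p\res\eta$ form a complete suborder onto which restriction is a
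projection. This suborder determines the values of the $\eta$-terms,
which gives (3).
\end{proof}

Let $\pi\in\mathcal G$ act on conditions as follows. Put
$(\pi r)(\pi x,j)=\pi(r(x,j))$. For Mathias $x$ put
$(\pi q)(\pi x)=q(x)$. At a Hechler coordinate keep the stem and apply
$\pi$ to the promises. At a Cohen coordinate of time $\eta$ flip the
entries of the stem at the places in $\pi(\eta)\cap\omega$.

For a term $t$, let $\tm(t)$ be the set of times of the elements of $X_t$.
For $p=(r,q)$, let $\tm(p)$ consist of the times of the coordinates
occurring in $\dom(r)$ or $\dom(q)$, together with the elements of
$\tm(t)$ for each term $t$ that is a value of $r$ or a Hechler promise in
$q$. These sets have size less than $\nu$. For a term or condition $z$
put
\[
\supp(z)=\bigcup\{s_\eta\cup\{\eta\}:\eta\in\tm(z)\}.
\]

\begin{lemma}\label{automorphism}
Each $\pi\in\mathcal G$ is an automorphism of $\mathbb P$. If $p$ forces
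a Borel statement $\varphi(t_1,\dots,t_n)$ about terms, then $\pi p$
forces $\varphi(\pi t_1,\dots,\pi t_n)$. If $\pi$ vanishes on $\supp(z)$,
then $\pi z=z$.
\end{lemma}

\begin{proof}
Clearly $\pi$ is an automorphism of $R$, and $V[\pi H]=V[H]$. We show by
induction on $\eta$ that $\pi$ is an isomorphism from $P_\eta$ as defined
by $H$ onto $P_\eta$ as defined by $\pi H$, and that it carries a generic
filter with reals $u$ to one with reals $\pi u$. Assume this for $\eta$.
For every $\eta$-term $t$ we have $(\pi t)(\pi u)=t(u)$. For Mathias $x$
of time $\eta$, the sequence that $\pi H$ assigns to $\pi x$ is
$\langle\pi h_x(j):j\in\dom(h_x)\rangle$. So it has the same values at
$\pi u$ as $h_x$ has at $u$. Hence $Q_{\pi x}$ in the second iteration is
equal to $Q_x$ in the first. Likewise, the Hechler promise $\pi t$ means
in the second iteration what $t$ means in the first. On a Cohen poset,
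$\pi$ acts as an automorphism that changes the generic real as required.
This proves the claim for $\eta+1$, and limit steps are immediate. The
first two assertions follow.

If $\pi$ vanishes on $s_\eta\cup\{\eta\}$, then it fixes every
$\eta$-base. So it fixes every coordinate of time $\eta$, and it flips no
Cohen real of time $\eta$. This gives the last assertion.
\end{proof}

All our upper bounds on $\mathfrak n$ come from the next lemma. For
$p\in\mathbb P$ and $\gamma<\lambda$ put
\[
E(p,\gamma)=\{\gamma\}\cup(\tm(p)\setminus\gamma).
\]

\begin{lemma}\label{flip}
Let $p,p'\in\mathbb P$ be compatible, let $y$ be a term, and let
$\gamma<\lambda$ and $\epsilon<2$. Suppose that $E(p,\gamma)$ is disjoint
from $\supp(p')\cup\supp(y)$. Then some common extension of $p$ and $p'$
forces that $y$ is finite or $y\not\subset^*c_\gamma^\epsilon$.
\end{lemma}

\begin{proof}
Write $E=E(p,\gamma)$. Let $p''$ be the restriction to $\gamma$ of a
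common extension of $p$ and $p'$. All coordinates of
$p\res[\gamma,\lambda)$ have their times in $E$, and no coordinate of $p'$
does. So by Lemma \ref{basic}(2),
\[
\bar p=p''\cup p\res[\gamma,\lambda)\cup p'\res[\gamma,\lambda)
\]
is a common extension of $p$ and $p'$. It suffices to show that $\bar p$
does not force that $y$ is infinite and $y\subset^*c_\gamma^\epsilon$.
Suppose that it does.

Let $n$ bound the lengths of the Cohen stems of $p$. Fewer than $\nu$
Mathias coordinates occur in the domains of the two parts of $p$. So we
can choose $k\in K$ with $k\cap\omega=\omega\setminus n$ such that
$k\ne k_1\mathbin\triangle k_2$ whenever $k_1,k_2$ are labels of these
coordinates. Let $\pi\in\mathcal G$ have value $k$ on $E$ and vanish
elsewhere.

Since $\supp(p'')\subset\gamma$, Lemma \ref{automorphism} shows that $\pi$
fixes $p''$, $p'$ and $y$. It changes no Cohen or Hechler stem of $p$. It
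moves each Mathias coordinate in the domains of $p\res[\gamma,\lambda)$
to a coordinate that has its time in $E$ and whose label is not used by
$p$. Such a coordinate does not occur in the domains of $\bar p$. Hence
$\bar p$ and $\pi\bar p$ are matched, and so compatible.

But $\pi c_\gamma$ is forced to equal $\omega\setminus c_\gamma$ modulo a
finite set. Therefore $\pi\bar p$ forces
$y\subset^*c_\gamma^{1-\epsilon}$, a contradiction.
\end{proof}

For the upper bound on $\mathfrak s$ we use a standard consequence of the
work of Baumgartner and Dordal.

\begin{proposition}[\cite{BD85}]\label{narrow}
After $\sigma$ many Cohen reals have been added, every finite support
iteration of Hechler posets and of ccc posets of size less than $\sigma$
forces $\mathfrak s\le\sigma$.
\end{proposition}

\begin{proof}
List the Cohen reals and their complements as
$\langle a_\xi:\xi<\sigma\rangle$. This sequence is eventually narrow:
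each infinite set is $\subset^*a_\xi$ for fewer than $\sigma$ many $\xi$.
It suffices to preserve this property, and by \cite{BD85} the Hechler
poset does so. Limit stages of uncountable cofinality add no reals.

Suppose that the property first fails after a small iterand or at a limit
of countable cofinality. Then there are a name $\dot Y$ for an infinite
set and an integer $n$ such that, for $\sigma$ many $\xi$, some $q_\xi$ in
the generic filter forces $\dot Y\setminus n\subset a_\xi$. In the first
case $\sigma$ many of the $q_\xi$ can be taken to be a single condition
of the iterand. In the second case $\sigma$ many lie in the generic filter
of one earlier stage. Consider the set of integers that this condition,
respectively this filter, does not force out of $\dot Y$. It is a
counterexample at an earlier stage.
\end{proof}

\section{Building models with
$\mathfrak h=\mathfrak n\le\mathfrak s\le\mathfrak b$}

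We keep the notation of Section \ref{iteration}. The first two lemmas
are stated so that they apply in Section \ref{general} as well.

\begin{definition}
A \textit{thread} for $\vec s$ is a set $Z\subset\lambda$, lying in a
generic extension of $V$ with no new sequences of length less than
$\sigma$, such that $|s_\eta\setminus Z|<\nu$ for all $\eta<\lambda$ and
\[
C_Z=\{\eta<\lambda:s_\eta=Z\cap\eta\}
\]
is unbounded in $\lambda$.
\end{definition}

If every $s_\eta$ is empty, then $Z=\emptyset$ is a thread, with
$\mathcal G_Z=\mathcal G$ and $C_Z=\lambda$. In general $Z$ serves only to
select objects of $V$, and forcing with $\mathbb P$ always means forcing
over $V$.

Let $Z$ be a thread. For a term $t$, the image $\pi t$ depends only on
$\pi\res\supp(t)$, and $|\supp(t)\setminus Z|<\nu$. So the
$\mathcal G_Z$-orbit of $t$ has size at most $\nu$. A nonempty
$\mathcal G_Z$-invariant set $\mathcal N$ of at most $\nu$ terms belongs
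to $V$. It is an $\eta$-base for every $\eta\in C_Z$ above the times of
its members, because the action on $\eta$-terms depends only on
$\pi\res\eta$. Thus:
\begin{equation}\label{programs}
\parbox{0.82\textwidth}{every sequence of fewer than $\sigma$ such sets
$\mathcal N$ is the program of a Mathias coordinate of time $\eta$, for
all sufficiently large $\eta\in C_Z$.}
\end{equation}

\begin{lemma}\label{values}
If $\vec s$ has a thread, then $\mathbb P$ forces $\mathfrak p\ge\nu$,
$\mathfrak s=\sigma$, $\mathfrak b=\lambda$ and $\mathfrak c=\theta$.
\end{lemma}

\begin{proof}
Let $Z$ be a thread. There are $\theta$ many terms and $\theta$ many
Cohen reals, so $\mathfrak c=\theta$. The Hechler reals form a scale of
length $\lambda$, so $\mathfrak b=\lambda$. The product at each time can
be rewritten as a finite support iteration that begins with the Hechler
poset and continues with the Cohen posets and then the Mathias posets.
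So $\mathfrak s\le\sigma$ by Proposition \ref{narrow}.

By Lemma \ref{basic}(1) and the closure of $R$, any sequence of fewer
than $\nu$ subsets of $\omega$ in the final model is the sequence of
values of some sequence of terms $\vec t\in V$. Apply \eqref{programs} to
the $\mathcal G_Z$-orbits of these terms, choosing $\eta$ above the times
of a given condition in $R$. We see that, by genericity, $h_x=\vec t$ for
some $x$. If the values have the sfip, they are all accepted and $u_x$ is
a pseudo-intersection. Hence $\mathfrak p\ge\nu$.

By the chain condition, any family of fewer than $\sigma$ subsets of
$\omega$ in the final model consists of values of members of some set of
terms $T\in V$ with $|T|<\sigma$. For $t\in T$, let $\mathcal N_t$ be the
union of the $\mathcal G_Z$-orbits of $t$ and of the term for its
complement. Take a coordinate $x$ whose program lists each $\mathcal N_t$
exactly $\nu$ times. By genericity both $t$ and its complement occur in
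$h_x$. If neither value were accepted, then some finite intersection of
accepted sets would be almost disjoint from both, contrary to the sfip.
So $u_x$ is unsplit by the value of every $t\in T$, and
$\mathfrak s\ge\sigma$.
\end{proof}

The next lemma takes $\mathfrak h$ beyond $\nu$. The filter it uses is
generic, so no given family of size $\nu$ has to be diagonalized.

\begin{lemma}\label{enter}
Let $Z$ be a thread. Let $y$ be a term that is fixed by $\mathcal G_Z$ and
is forced to be infinite, and let $\dot{\mathcal D}_\xi$, $\xi<\nu$, be
$\mathbb P$-names for dense open families. Then for all sufficiently large
$\eta\in C_Z$ there is a Mathias coordinate $x$ of time $\eta$ such that
$\mathbb P$ forces $u_x\subset^*y$ and
$u_x\in\bigcap_{\xi<\nu}\dot{\mathcal D}_\xi$. In particular,
$\mathbb P$ forces $\mathfrak h\ge\nu^+$.
\end{lemma}

\begin{proof}
Let $\vec t$ be a sequence of fewer than $\nu$ terms and let $\xi<\nu$.
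Since $\mathfrak p\ge\nu$ is forced, the accepted values of $\vec t$ are
forced to have a pseudo-intersection in $\dot{\mathcal D}_\xi$. In $V[H]$
there is a $P_\lambda$-name for such a set, and by Lemma \ref{basic}(1)
there is a term for it. So in $V$ we can choose a maximal antichain
$B(\vec t,\xi)\subset R$ and terms $z(\vec t,\xi,w)$, for
$w\in B(\vec t,\xi)$, such that $(w,\emptyset)$ forces $z(\vec t,\xi,w)$
to be such a pseudo-intersection. Each antichain has size at most $\nu$.

As $\nu^{<\nu}=\nu$, there is a $\mathcal G_Z$-invariant set $\mathcal N$
of at most $\nu$ terms that contains $y$ and contains every
$z(\vec t,\xi,w)$ with $\vec t\in\mathcal N^{<\nu}$. Let $\eta\in C_Z$ be
above all times occurring in $\mathcal N$ and in the antichains
$B(\vec t,\xi)$ with $\vec t\in\mathcal N^{<\nu}$. Let $x$ be a Mathias
coordinate of time $\eta$ whose program has length $\nu$, begins with
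$\{y\}$, and is afterwards constantly $\mathcal N$. The value of $y$ is
accepted, so $u_x\subset^*y$ is forced.

Fix $\xi<\nu$ and $r\in R$. Extend $r$ so that
$\{i:(x,i)\in\dom(r)\}$ is an ordinal $j\ge1$, and let
$\vec t=\langle r(x,i):i<j\rangle$. Choose $w\in B(\vec t,\xi)$ compatible
with $r$, and let $z=z(\vec t,\xi,w)$. Since $w$ does not mention $x$,
\[
r\cup w\cup\{((x,j),z)\}
\]
is a condition. It forces that the value of $z$ is accepted at step $j$,
and hence that $u_x\subset^*z\in\dot{\mathcal D}_\xi$. As $r$ was
arbitrary, $\mathbb P$ forces $u_x\in\dot{\mathcal D}_\xi$.

For the last assertion let $y$ be the constant term $\omega$, with
$X_y=\emptyset$.
\end{proof}

\begin{theorem}\label{main1}
Assume GCH. Let $\aleph_1\le\mu\le\nu<\sigma\le\lambda$ be regular
cardinals, and let $\theta\ge\lambda$ be a cardinal with
$\cf(\theta)\ge\sigma$. Then some cofinality preserving poset forces
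\[
\mathfrak p=\mu,\quad\mathfrak h=\mathfrak n=\nu^+,\quad
\mathfrak s=\sigma,\quad\mathfrak b=\lambda,\quad\mathfrak c=\theta.
\]
\end{theorem}

\begin{proof}
Construct $\mathbb P$ with every $s_\eta$ empty, so that $\supp(z)=\tm(z)$
for all $z$. By Lemmas \ref{values} and \ref{enter} and Proposition
\ref{classical}, it is enough to show that $\mathbb P$ forces
$\mathfrak n\le\nu^+$. This gives the theorem for $\mu=\nu$, and Lemma
\ref{lower} then gives it for $\mu<\nu$.

In the extension, for infinite $Y\subset\omega$, let $\gamma(Y)$ be the
least $\gamma<\lambda$ with $Y\in V_\gamma$, and put $c(Y)=c_{\gamma(Y)}$.
We verify condition (1) of Lemma \ref{bounds} for this map. Suppose that
$p^*$ forces $\langle\dot Y_\alpha:\alpha<\nu^+\rangle$ to be a
$\subset^*$-decreasing sequence of infinite sets with each
$\dot Y_{\alpha+1}$ unsplit by $c(\dot Y_\alpha)$. The Cohen real
$c_\gamma$ splits every infinite set in $V_\gamma$. So $p^*$ forces the
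ordinals $\gamma(\dot Y_\alpha)$ to be strictly increasing.

For each $\alpha<\nu^+$ choose $p_\alpha\le p^*$, $\gamma_\alpha<\lambda$,
$\epsilon_\alpha<2$ and a $\gamma_\alpha$-term $y_\alpha$ such that
$p_\alpha$ forces
\[
\gamma(\dot Y_\alpha)=\gamma_\alpha,\qquad \dot Y_\alpha=y_\alpha,\qquad
\dot Y_{\alpha+1}\subset^*c_{\gamma_\alpha}^{\epsilon_\alpha}.
\]
Let $S_\alpha=\tm(p_\alpha)\cup\tm(y_\alpha)\cup\{\gamma_\alpha\}$. Apply
the $\Delta$-system lemma to these sets and to the domains of the two
parts of the $p_\alpha$. There are at most $\nu$ possibilities for the
values and stems on the roots of the domains. So we obtain an unbounded
$I\subset\nu^+$ such that the $p_\alpha$, $\alpha\in I$, are pairwise
matched and the $S_\alpha$, $\alpha\in I$, form a $\Delta$-system with some
root $S$.

Since these conditions are pairwise compatible,
$\langle\gamma_\alpha:\alpha\in I\rangle$ is strictly increasing. Its
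supremum $\eta\le\lambda$ has cofinality $\nu^+$, so $S\cap\eta$ is bounded
in $\eta$. Choose $\alpha<\delta$ in $I$ with
$S\cap\eta\subset\gamma_\alpha$. Then
\[
E(p_\alpha\res\eta,\gamma_\alpha)\subset S_\alpha\cap[\gamma_\alpha,\eta).
\]
The set on the right misses $S$, and therefore it misses $S_\delta$. Let
$\varphi$ be the statement that $y_\delta$ is infinite and
$y_\delta\subset^*c_{\gamma_\alpha}^{\epsilon_\alpha}$. By Lemma
\ref{flip}, some common extension $\bar p$ of $p_\alpha\res\eta$ and
$p_\delta\res\eta$ forces $\neg\varphi$. As $\varphi$ concerns only
$\eta$-terms, Lemma \ref{basic} lets us assume that $\bar p=\bar p\res\eta$.

The conditions $\bar p\cup p_\alpha\res[\eta,\lambda)$ and
$\bar p\cup p_\delta\res[\eta,\lambda)$ are matched. So $\bar p$,
$p_\alpha$ and $p_\delta$ have a common extension. But every common
extension of $p_\alpha$ and $p_\delta$ forces
$y_\delta=\dot Y_\delta\subset^*\dot Y_{\alpha+1}\subset^*
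c_{\gamma_\alpha}^{\epsilon_\alpha}$, and hence forces $\varphi$. This is a
contradiction.
\end{proof}

\section{On arbitrary regular values of $\mathfrak h$}\label{general}

To take $\mathfrak h$ beyond $\nu^+$ we want to apply Lemma \ref{enter}
repeatedly, each time below the real obtained so far. That real must then
be fixed by $\mathcal G_Z$, so we need a large thread $Z$. On the other
hand, supports have to remain sparse enough for Lemma \ref{flip}. Both
demands are met by a generic coherent sequence whose thread exists only
in a further extension. The proof follows the familiar pattern for adding
a square sequence and then threading it.

\begin{lemma}\label{sequence}
Assume GCH, and let $\nu$ and $\kappa$ be regular with
$\aleph_1\le\nu$ and $\nu^+<\kappa$. In some extension that preserves
cofinalities and GCH there is a sequence
$\vec s=\langle s_\eta:\eta<\kappa\rangle$ with the following properties,
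where $\sigma=\lambda=\kappa$.
\begin{enumerate}
\item $\vec s$ has a thread $Z$ such that $C_Z\cap Z$ is unbounded in
$\kappa$.
\item Whenever $E_\gamma\in[\kappa\setminus\gamma]^{<\nu}$ for all
$\gamma<\kappa$, there is an $I\subset\kappa$ of order type $\nu^+$ such
that each $s_\eta\cup\{\eta\}$ meets $E_\gamma$ for fewer than $\nu$ many
$\gamma\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb S$ consist of the sequences
$w=\langle s_\eta:\eta\le\delta\rangle$, with $\delta<\kappa$, such that
$s_\eta\subset\eta$ and
$|s_\eta\mathbin\triangle(s_\zeta\cap\eta)|<\nu$ for
$\eta<\zeta\le\delta$. Order $\mathbb S$ by end-extension and call $\delta$
the top of $w$. Let $\mathbb S^*$ be the same set with a finer order: if
$w'$ has top $\delta'$, then $w'\le^*w$ means that either $w'=w$, or
$w'\le w$ and
\[
s_{\delta'}\cap(\delta+1)=s_\delta\cup\{\delta\}.
\]
The poset $\mathbb S^*$ is $\kappa$-closed: at the supremum of the tops of
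a strictly decreasing sequence of limit length, put the union of the top
sets.

We claim the following. Suppose that $w'\le w$ have tops $\delta'$ and
$\delta$, and that $E\subset\kappa\setminus(\delta+1)$ has size less than
$\nu$. Then there is a $w''\le w'$ with $w''\le^*w$ whose top $\delta''$
satisfies $E\subset\delta''\setminus s_{\delta''}$. Indeed, take any
$\delta''>\delta'$ above $E$, put
\[
z=s_\delta\cup\{\delta\}\cup
\bigl(s_{\delta'}\setminus(\delta\cup E)\bigr),
\]
and let $s_\eta=z\cap\eta$ for $\delta'<\eta\le\delta''$.

By the claim, the identity is a projection from $\mathbb S^*$ onto
$\mathbb S$. So the extension by $\mathbb S$ can be enlarged to an
extension by $\mathbb S^*$, and neither has new sequences of length less
than $\kappa$. Since $|\mathbb S|=\kappa$, cofinalities and GCH are
preserved. Let $\vec s$ be the $\mathbb S$-generic sequence, and let $Z$ be
the union of the top sets of the conditions in the $\mathbb S^*$-generic
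filter. The tops of these conditions are unbounded in $\kappa$ and belong
to $C_Z\cap Z$. By coherence $|s_\eta\setminus Z|<\nu$ for all $\eta$. This
proves (1).

For (2), let $w_0\in\mathbb S$ and names $\dot E_\gamma$ be given. We build
a $\le^*$-decreasing sequence $\langle w_j:j\le\nu^+\rangle$ with tops
$\delta_j$, using closure at limits. Given $w_j$, let
$\gamma_j=\delta_j+1$ and extend $w_j$ in $\mathbb S$ to decide
$\dot E_{\gamma_j}$, say as $E_{\gamma_j}$. Then obtain $w_{j+1}$ from the
claim with $E=E_{\gamma_j}$. Let $\zeta=\delta_{\nu^+}$. The sets
$E_{\gamma_j}$ are pairwise disjoint subsets of $\zeta\setminus s_\zeta$. By
coherence, each $s_\eta\cup\{\eta\}$ is forced to have fewer than $\nu$
points in $\zeta\setminus s_\zeta$. So $w_{\nu^+}$ forces that
$I=\{\gamma_j:j<\nu^+\}$ is as required.
\end{proof}

The property of ultrafilters in the next theorem was studied in
\cite{DS19}, where it was obtained with $\nu$ below $\mathfrak s$. Here
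$\nu$ can be any regular uncountable cardinal below $\mathfrak h$.

\begin{theorem}\label{main2}
Assume GCH. Let $\aleph_1\le\nu<\kappa$ be regular cardinals and let
$\theta$ be a cardinal with $\cf(\theta)\ge\kappa$. Then some cofinality
preserving poset forces
\[
\mathfrak p=\nu,\qquad
\mathfrak h=\mathfrak n=\mathfrak s=\mathfrak b=\kappa,\qquad
\mathfrak c=\theta,
\]
and forces that every free ultrafilter on $\omega$ has a subfamily of size
$\nu$ with no pseudo-intersection.
\end{theorem}

\begin{proof}
Let $\sigma=\lambda=\kappa$. If $\kappa>\nu^+$, take the extension from
Lemma \ref{sequence} as the ground model $V$. If $\kappa=\nu^+$, let every
$s_\eta$ be empty. Then property (2) of Lemma \ref{sequence} still holds,
since we can choose $I$ so that the $E_\gamma$, $\gamma\in I$, are pairwise
disjoint. In either case force with $\mathbb P$. Lemma \ref{values} gives
$\mathfrak p\ge\nu$, $\mathfrak s=\mathfrak b=\kappa$ and
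$\mathfrak c=\theta$.

We show that $\mathfrak h\ge\kappa$. For $\kappa=\nu^+$ this is Lemma
\ref{enter}, so let $\kappa>\nu^+$ and let $Z$ be as in Lemma
\ref{sequence}(1). If $x$ is a Mathias coordinate of time
$\eta\in C_Z\cap Z$, then $s_\eta\cup\{\eta\}\subset Z$. So the term for
$u_x$ is fixed by $\mathcal G_Z$.

Let $\rho<\kappa$ and let $\dot{\mathcal D}_j$, $j<\rho$, be names for dense
open families. Working with $Z$, we choose terms $y_j$, $j\le\rho$, that are
fixed by $\mathcal G_Z$ and are forced to be infinite and
$\subset^*$-decreasing. Let $y_0$ be the constant term $\omega$. Given
$y_j$, apply Lemma \ref{enter} at a time in $C_Z\cap Z$ to obtain $y_{j+1}$
forced to be in $\dot{\mathcal D}_j$. For limit $j$, by \eqref{programs}
there is a Mathias coordinate with time in $C_Z\cap Z$ and program
$\langle\{y_i\}:i<j\rangle$. All its sets are accepted, and we let $y_j$ be
the term for its real. Then $y_\rho$ is forced to lie in every
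$\dot{\mathcal D}_j$. Hence $\mathfrak h\ge\kappa$.

It remains to show that every free ultrafilter in the extension includes a
family of $\nu$ sets of the form $c_\gamma^\epsilon$ with no
pseudo-intersection. This gives $\mathfrak p\le\nu$, and it gives
$\mathfrak n\le\kappa$ by Lemma \ref{bounds}(2).

Let $p^*$ force that $\dot{\mathcal U}$ is a free ultrafilter. For each
$\gamma<\kappa$ choose $p_\gamma\le p^*$ and $\epsilon_\gamma<2$ such that
$p_\gamma$ forces $c_\gamma^{\epsilon_\gamma}\in\dot{\mathcal U}$. Let $I$ be
given by Lemma \ref{sequence}(2) for the sets
$E_\gamma=E(p_\gamma,\gamma)$. Since $\mathbb P$ is $\nu^+$-cc, some
condition forces that $p_\gamma$ is in the generic filter for $\nu^+$ many
$\gamma\in I$. Extending it, we find $\bar p\le p^*$ and a proper initial
segment $I_0$ of $I$ such that $\bar p$ forces that
\[
\dot J=\{\gamma\in I_0:p_\gamma\text{ is in the generic filter}\}
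\]
has size $\nu$. The family
$\{c_\gamma^{\epsilon_\gamma}:\gamma\in\dot J\}$ is forced by $\bar p$ to be
included in $\dot{\mathcal U}$.

Suppose that some $p'\le\bar p$ forces a term $y$ to be a
pseudo-intersection of this family. The set $\supp(p')\cup\supp(y)$ is a
union of fewer than $\nu$ sets $s_\eta\cup\{\eta\}$. So it meets $E_\gamma$
for fewer than $\nu$ many $\gamma\in I$. On the other hand, $p'$ is
compatible with $p_\gamma$ for $\nu$ many $\gamma\in I_0$. Choose such a
$\gamma$ with $E_\gamma$ disjoint from $\supp(p')\cup\supp(y)$. Every common
extension of $p_\gamma$ and $p'$ forces $\gamma\in\dot J$, and so forces that
$y$ is infinite and $y\subset^*c_\gamma^{\epsilon_\gamma}$. This contradicts
Lemma \ref{flip}.
\end{proof}

We can now show that, when $\mathfrak h<\mathfrak c$, Proposition
\ref{classical} lists all the restrictions on
$\mathfrak p,\mathfrak h,\mathfrak n,\mathfrak c$.

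\begin{theorem}\label{classification}
Assume GCH, and let $\mu,\kappa,\rho,\theta$ be cardinals with
$\kappa<\theta$. The following are equivalent.
\begin{enumerate}
\item Some cofinality preserving poset forces $\mathfrak p=\mu$,
$\mathfrak h=\kappa$, $\mathfrak n=\rho$ and $\mathfrak c=\theta$.
\item The cardinals $\mu$ and $\kappa$ are regular,
$\aleph_1\le\mu\le\kappa\le\cf(\theta)$, $\rho\in\{\kappa,\kappa^+\}$, and
$\mu<\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{classical} shows that (1) implies (2). Assume (2). If
$\rho=\kappa$, apply Theorem \ref{main2} with $\nu=\mu$.

If $\rho=\kappa^+$, use a finite support iteration of length $\kappa$. At
each step take the finite support product that adds $\theta$ Cohen reals
and a Mathias--Prikry pseudo-intersection for each family of size less than
$\kappa$ with the sfip. This iteration is ccc. It forces
$\mathfrak p\ge\kappa$, and it forces $\mathfrak c=\theta$ because
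$\theta^{<\kappa}=\theta$. One Cohen real from each step gives a splitting
family, so $\mathfrak p=\mathfrak h=\mathfrak s=\kappa$. By Proposition
\ref{classical}, $\mathfrak n=\kappa^+$. If $\mu<\kappa$, finish with Lemma
\ref{lower}.
\end{proof}

\section{Questions}

\begin{enumerate}
\item Can $\mathfrak n=\mathfrak h$ hold together with
$\mathfrak b<\mathfrak s$?
\item Can $\mathfrak n=\mathfrak h<\mathfrak s$ hold when $\mathfrak h$ is
weakly inaccessible or is the successor of a singular cardinal?
\end{enumerate}

\end{document}
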